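\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title[Generic fiber rings of Noetherian extensions]{Generic fiber rings of Noetherian extensions of complete local domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
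Let $R$ be a complete local domain of positive dimension with infinite residue field, and let $S$ be any Noetherian local domain that dominates $R$. Let $n=\dim S$ and let $t$ be the transcendence degree of $S$ over $R$. We prove that the generic fiber ring of $R\hookrightarrow S$ has dimension $\min(t,n-2)$ or $\min(t,n-1)$, and we determine which value occurs unless the residue field extension is infinite algebraic. In particular, for $n\ge 3$ the generic fiber is trivial if and only if $S$ is algebraic over $R$. This addresses a question of Hochster, with no completeness or finite type hypothesis on $S$ and in every characteristic. The main tool is a Bertini theorem for algebraic independence over a complete local ring.
\end{abstract}

\maketitle

\section{Introduction and Background}

Let $R\hookrightarrow S$ be an extension of integral domains. Its \emph{generic fiber ring} is $(R\setminus(0))^{-1}S$, and we write $g(S/R)$ for the Krull dimension of this ring. The extension has \emph{trivial generic fiber}, or is \emph{TGF}, if $g(S/R)=0$, that is, if every nonzero prime ideal of $S$ contains a nonzero element of $R$. Throughout, complete local rings are Noetherian.

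If $S$ is a finitely generated $R$-algebra, then $g(S/R)$ is the transcendence degree $t$ of $S$ over $R$, and TGF means algebraic. In general one has only $g(S/R)\le t$, and power series show how large the gap can be: for a field $K$, the extension $K[[x,y]]\hookrightarrow K[[x,y/x]]$ is TGF and has infinite transcendence degree. Hochster asked the following, as recorded in \cite[Question 1.2]{HRW1}.

\begin{question}\label{Q}
Which local maps $R\hookrightarrow S$ of complete local domains have trivial generic fiber?
\end{question}

Matsumura \cite{M1} computes the dimension of the generic formal fiber for localized polynomial rings and for mixed polynomial/power series rings. Heinzer, Rotthaus and Wiegand \cite{HRW1,HRW3} show that all maximal ideals of these fibers have the same height. In \cite[Theorem 7.2]{HRW1} they treat Question \ref{Q} for $R=K[[X]]$ and $S$ a homomorphic image of $K[[X,Y]]$: if the extension is TGF, then $S$ is finite over $R$ or $\dim S=2$. In \cite{HRW2} they study more general local TGF extensions and prove in certain cases that $\dim S$ is $1$ or $2$. Dumitrescu \cite{D} gives a lower bound for the generic fiber of extensions of the form $D[[z]]\hookrightarrow D[1/a][[z]]$.

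The method of \cite{HRW1,M1} is to construct prime ideals from power series that are transcendental over all the given data. It uses the completeness of the larger ring. An arbitrary Noetherian local domain $S$ may contain only one transcendental element, up to algebraic dependence, and then there is no such freedom. We show that completeness of the \emph{smaller} ring is enough. Our main result is the following.

\begin{theorem}\label{main}
Let $(R,\m,k)$ be a complete local domain with $\dim R\ge1$ and $k$ infinite. Let $S$ be a Noetherian local domain that dominates $R$ and has residue field $\ell$. Put $n=\dim S$, and let $t\le\infty$ be the transcendence degree of $S$ over $R$. Then:
\begin{enumerate}
\item $\min(t,n-2)\le g(S/R)\le\min(t,n-1)$.
\item If $\ell$ is finite over $k$ and $\dim R\ge2$, then $g(S/R)=\min(t,n-2)$.
\item If $\ell$ is not algebraic over $k$, or if $\dim R=1$, then $g(S/R)=\min(t,n-1)$.
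\item If $n\ge3$, then $R\hookrightarrow S$ is TGF if and only if $S$ is algebraic over $R$.
\end{enumerate}
\end{theorem}

Thus the transcendental TGF extension displayed above has no Noetherian local analogue of dimension greater than two. Corollary \ref{class} lists all the TGF extensions when $\ell$ is finitely generated over $k$. Two things are left undecided. We do not know whether Theorem \ref{main} holds for finite $k$; the hypothesis enters only in Lemma \ref{special}. Also, if $\ell/k$ is infinite algebraic, then both values in (1) occur (Examples \ref{ex}), and we give no rule to distinguish them.

The proof rests on a Bertini theorem, of which the following is a special case.

\begin{theorem}\label{introB}
Let $R\hookrightarrow B$ be a local map of complete local domains, where $(R,\m)$ is normal with infinite residue field. Assume that some chain $(0)\subset Q_1\subset Q_2\subset Q_3$ of primes of $B$ has four distinct contractions to $R$. If $z_1,\dots,z_t\in B$ are algebraically independent over $R$, then there is a nonzero $h\in\m$ such that:
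\begin{enumerate}
\item $hB\cap R[z_1,\dots,z_t]=hR[z_1,\dots,z_t]$, and
\item $hz_1,\dots,hz_t$ are analytically independent over $R$.
\end{enumerate}
\end{theorem}

Multiplying by a common factor to obtain analytic independence is a classical device; see Abhyankar \cite{A} and Abhyankar and Moh \cite{AM}. The point of Theorem \ref{introB} is that the $z_i$ are arbitrary. A threshold between two and three also appears in the formal Bertini theorem for irreducibility that is used in the proof of Gabrielov's rank theorem \cite{BCR}. The finiteness argument in Step 2 of our proof is modeled on the local Lefschetz theory of Grothendieck \cite{G} and Faltings \cite{F}. For the use of Baire's theorem in complete local rings, compare \cite{SV}.

Section 2 contains three lemmas on adjoining and specializing generic constants. We prove the Bertini theorem in Section 3. In Section 4 we combine it with Weierstrass preparation to find a prime ideal that lowers the transcendence degree by exactly one. Section 5 deals with the extensions to which the Bertini theorem does not apply; it also gives an elementary dimension inequality that holds for every subring of a Noetherian domain. We prove Theorem \ref{main} in Section 6.

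\section{Generic constants}

\begin{notation}\label{nota}
Let $(A,\fa)$ be a Noetherian local ring and let $c=\{c_1,\dots,c_\nu\}$ be a finite set of variables. We write $A(c):=A[c]_{\fa A[c]}$, and $A^*$ for the completion of $A(c)$. For an $A$-module $V$, put $V(c):=V\otimes_AA(c)$. These constructions are functorial for local maps. We use the following standard facts.
\begin{enumerate}
\item[(a)] (Chevalley's lemma.) Let $A$ be complete, and let $E_1\supseteq E_2\supseteq\cdots$ be submodules of a finite $A$-module $E$ with intersection $E_\infty$. For each $j$ we have $E_N\subseteq E_\infty+\fa^jE$ for all large $N$. This is \cite[Exercise 8.7]{M2}, applied to the idealization of $E/E_\infty$.
\item[(b)] (McCoy.) Over any ring, a polynomial whose coefficients generate the unit ideal is a nonzerodivisor on $V[c]$ for every module $V$. In particular $V[c]\subseteq V(c)$.
\item[(c)] If $A$ is a complete domain, then $A^*$ is a domain. Indeed, the normalization $A'$ of $A$ is local and finite over $A$, and $A'(c)$ is excellent and normal. Hence $(A')^*$ is a normal domain, and it contains $A^*$.
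\item[(d)] If $A$ is complete and $V$ is a finite $A$-module such that $\dim A/\p\ge2$ for every associated prime $\p$ of $V$, then $H^1_\fa(V)$ is finitely generated. This is a case of Grothendieck's finiteness theorem \cite[9.5.2]{BS}.
\item[(e)] The substitution $c_i\mapsto c_i+T$ defines a ring homomorphism $A(c)\to A(c)[[T]]$, which we write as $f\mapsto\sum_j\partial_{i,j}(f)T^j$. The operators $\partial_{i,j}$ are $A$-linear, so they extend to $A^*$ by continuity. Since $\partial_{i,0}$ is the identity, the homomorphism also extends to every localization of $A^*$.
\end{enumerate}
\end{notation}

The first lemma says that a zero of $h$ lying off $x=0$ survives small perturbations of $h$.

\begin{lemma}\label{persist}
Let $(D,\fa)$ be a complete local domain, and let $h,x\in D$ with $h\ne0$ and $x\notin\rad(hD)$. There is an integer $e\ge1$ with the following property. For every finite set $c$ of variables, possibly empty, and every $\xi\in h+\fa^eD(c)$, we have $\xi\neq0$ and $x\notin\rad(\xi D(c))$.
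\end{lemma}

\begin{proof}
By lying over, we may replace $D$ by its normalization. Let $P_1,\dots,P_s$ be the height-one primes that contain $x$. Choose $\beta$ with $h\notin\fa^\beta$. By Chevalley's lemma there is $\alpha$ such that $P_i^{(\alpha)}\subseteq\fa^\beta$ for all $i$. Since $x^\alpha\notin hD$, we may choose $e\ge\beta$ with $x^\alpha\notin hD+\fa^e$.

The ring $D(c)$ is normal and faithfully flat over $D$, and its height-one primes that contain $x$ are the $P_iD(c)$. We have $\xi\notin\fa^\beta D(c)$. Thus $\xi\ne0$, and $\xi$ has order less than $\alpha$ at each $P_iD(c)$. If $x\in\rad(\xi D(c))$, then $\xi$ lies in no other height-one prime. Then $x^\alpha\in\xi D(c)\subseteq(hD+\fa^e)D(c)$, contrary to the choice of $e$.
\end{proof}

For the rest of this section, $(R,\m,k)\hookrightarrow(B,\n)$ is a local map of complete local domains, $E$ is a finite free $R$-module, and $\varphi:E\to B$ is an $R$-linear map. We put $E^*:=E\otimes_RR^*$ and let $\varphi^*:E^*\to B^*$ be the induced map.

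\begin{lemma}\label{inj}
If $\varphi$ is injective, then so is $\varphi^*$.
\end{lemma}

\begin{proof}
Let $E_N=\varphi^{-1}(\n^N)$; it contains $\m^NE$. By \ref{nota}(b) we have injections
\[
(E/E_N)[c]\hookrightarrow(B/\n^N)[c]\hookrightarrow(B/\n^N)(c)=B^*/\n^NB^*.
\]
After localizing the left side, we see that $E^*/E_NR^*$ injects into $B^*/\n^NB^*$. Hence $\ker\varphi^*\subseteq E_NR^*$ for every $N$. Since $\bigcap E_N=0$, Chevalley's lemma gives $\ker\varphi^*\subseteq\bigcap_j\m^jE^*=0$.
\end{proof}

\begin{lemma}\label{special}
Assume that $k$ is infinite. Let $\xi\in R[c]$, let $N\ge1$, and let $E'$ be a submodule of $E$ that contains $\m^NE$. Suppose that
\[
(\varphi^*)^{-1}(\xi B^*+\n^NB^*)\subseteq E'R^*.
\]
Then $\varphi^{-1}(\xi(\gamma)B+\n^N)\subseteq E'$ for some $\gamma\in R^\nu$.
\end{lemma}

\begin{proof}
Put $\bar R=R/\m^N$, $\bar B=B/\n^N$ and $\bar E=E/\m^NE$, and let $\bar\varphi:\bar E\to\bar B$ be induced by $\varphi$. Let $I$ and $J$ be the injective hulls of the residue fields of $\bar R$ and $\bar B$. Then $I(c)$ has simple socle and the same length as $\bar R(c)$, so it is the injective hull of the residue field of $\bar R(c)$. The same holds for $J(c)$ and $\bar B(c)$. Choose an $\bar R$-linear map $\pi:\bar E\to I^a$ with kernel $E'/\m^NE$.

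Let $w_1,\dots,w_s\in J[c]$ generate the $\bar B(c)$-module $(0:_{J(c)}\xi)$. By Matlis duality their common annihilator is $\xi\bar B(c)$. There is a finitely generated $\bar R$-submodule $V$ of $J$ that contains the coefficients of $\bar\varphi(v)w_i$ for all $v\in\bar E$ and all $i$. Define
\[
\theta:\bar E[c]\longrightarrow V[c]^s,\qquad\theta(v)=(\bar\varphi(v)w_1,\dots,\bar\varphi(v)w_s).
\]
If $v\in\bar E(c)$ is killed by the localization of $\theta$, then $\bar\varphi(v)\in\xi\bar B(c)$, and so $\pi(v)=0$ by hypothesis. Since $I(c)$ is injective, $\pi$ factors through $\theta$ over $\bar R(c)$. Clearing denominators, we obtain $\delta\in\bar R[c]\setminus\m\bar R[c]$ and an $\bar R[c]$-linear map $\sigma:V[c]^s\to I[c]^a$ with $\delta\pi=\sigma\theta$.

Since $k$ is infinite, there is $\gamma\in R^\nu$ such that $\delta(\gamma)$ is a unit. The equations $\xi w_i=0$ hold in $J[c]$, so $\xi(\gamma)w_i(\gamma)=0$. Let $v\in\bar E$ with $\bar\varphi(v)\in\xi(\gamma)\bar B$. Then $\theta(v)$ vanishes at $c=\gamma$. Hence $\delta(\gamma)\pi(v)=0$, and $v\in E'/\m^NE$.
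\end{proof}

\section{A Bertini theorem for algebraic independence}

In this section and the next, $(R,\m,k)\hookrightarrow(B,\n)$ is a local map of complete local domains. We need hypersurfaces $h=0$, with $h\in\m$, that have a component in $\operatorname{Spec}B$ whose image in $\operatorname{Spec}R$ has dimension at least two. The following condition provides such components in a way that is stable under perturbation.

\begin{definition}\label{test}
Let $h\in\m$. A \emph{test} for $h$ consists of a local homomorphism from $B$ to a complete local domain $D$, not necessarily injective, together with nonzero elements $x,y\in\m$ such that:
\begin{enumerate}
\item[(i)] the image of $h$ in $D$ is nonzero, and $x\notin\rad(hD)$;
\item[(ii)] $y=xu$ in $D$, where $u\in D$ is either zero or has residue class transcendental over $k$.
\end{enumerate}
We call $h$ \emph{movable in $B$} if it has a test.
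\end{definition}

\begin{remark}\label{chain}
Suppose that $(0)\subset Q_1\subset Q_2\subset Q_3$ are primes of $B$ with distinct contractions $(0)\subset\p_1\subset\p_2\subset\p_3$ to $R$. Then every $h\in\p_2\setminus\p_1$ is movable: take $D=B/Q_1$, $x\in\p_3\setminus\p_2$, $y\in\p_1\setminus(0)$ and $u=0$.
\end{remark}

Let $(D,x,y)$ be a test for $h_0$, and let $e$ be the integer that Lemma \ref{persist} gives for $h_0,x\in D$. Then $(D,x,y)$ is a test for every element of $h_0+\m^e$. We keep this notation in the next two statements.

\begin{lemma}\label{comp}
Let $h_1\in h_0+\m^e$, let $b_1,\dots,b_\nu$ generate $\m^r$, where $r\ge e$, and put
\[
\xi=h_1+c_1b_1+\dots+c_\nu b_\nu\in R[c].
\]
Then $\xi B^*$ has a minimal prime $P$ such that $\dim R^*/(P\cap R^*)\ge2$.
\end{lemma}

\begin{proof}
By Lemma \ref{persist} and faithful flatness, there is a prime $Q$ of $D^*$ with $\xi\in Q$ and $x\notin Q$. Let $P$ be a minimal prime of $\xi B^*$ inside the contraction of $Q$ to $B^*$. Let $\p\subseteq\q$ be the contractions of $P$ and $Q$ to $R^*$. Since $x\notin\q$, we have $\dim R^*/\q\ge1$.

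Suppose that $u=0$, so that $y\in\q$. The $b_i$ generate the unit ideal of $B[1/x]$. By \ref{nota}(b), $\xi$ is a nonzerodivisor on $(B/yB)[1/x][c]$. By flatness it is a nonzerodivisor on $B^*_P/yB^*_P$. If $y\in P$, then $y,\xi$ is a regular sequence in the one-dimensional domain $B^*_P$, which is impossible. Thus $\p\ne\q$, and $\dim R^*/\p\ge2$.

Now suppose that the residue class of $u$ is transcendental over $k$, and hence over $k(c)$. Assume that $\dim R^*/\q=1$. A valuation ring that dominates $D^*/Q$ meets the fraction field of $R^*/\q$ in the normalization of $R^*/\q$. This normalization is a discrete valuation ring whose residue field is finite over $k(c)$. It contains $u=y/x$, a contradiction. Thus $\dim R^*/\p\ge\dim R^*/\q\ge2$.
\end{proof}

\begin{theorem}\label{bertini}
Assume that $R$ is normal and $k$ is infinite. Let $z_1,\dots,z_t\in B$ be algebraically independent over $R$, where $t\ge0$, and let $h_0\in\m$ be movable in $B$. Then the elements $h\in h_0+\m^e$ that satisfy
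\[
hB\cap R[z_1,\dots,z_t]=hR[z_1,\dots,z_t]
\]
form a dense $G_\delta$ subset of $h_0+\m^e$ in the $\m$-adic topology.
\end{theorem}

\begin{proof}
The ring $R[z_1,\dots,z_t]$ is the union of the countably many finite free $R$-modules obtained by bounding the degree. Fix one such module $E$, with inclusion map $\varphi:E\to B$.

We first treat the generic hypersurface. Let $\xi$ and $P$ be as in Lemma \ref{comp}, and put $\p=P\cap R^*$ and $\mathcal O=B^*_P$. We claim that
\begin{equation}\tag{3.4.1}
(\varphi^*)^{-1}(\xi B^*)=\xi E^*.
\end{equation}
By Lemma \ref{inj} and \ref{nota}(c), $\varphi^*$ embeds $E^*[1/\xi]$ in the fraction field of $B^*$. We identify $E^*[1/\xi]$ with its image and set
\[
M:=E^*[1/\xi]\cap\mathcal O.
\]
To prove (3.4.1) it suffices to show that $M=E^*$.

The operators $\partial_{i,j}$ of \ref{nota}(e) act on the fraction field of $B^*$. They are $B$-linear, and they preserve $\mathcal O$, $R^*$ and $R^*[1/\xi]$. Since $E^*$ has a basis contained in $B$, they preserve $E^*$ and $M$. The substitution $c_i\mapsto c_i+T$ sends $\xi$ to $\xi+b_iT$.

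\smallskip\noindent
\emph{Step 1. Each element of $M/(E^*+\xi M)$ is killed by a power of $\m$.}
Let $v\in M$, and choose $j$ with $\xi^jv\in E^*$. Then $E^*$ contains
\[
\partial_{i,j}(\xi^jv)=\sum_{s=0}^j\binom js b_i^s\,\xi^{j-s}\,\partial_{i,j-s}(v).
\]
The term with $s=j$ is $b_i^jv$, and the other terms lie in $\xi M$. Thus $b_i^jv\in E^*+\xi M$ for every $i$. Since the $b_i$ generate $\m^r$, this proves Step 1.

\smallskip\noindent
\emph{Step 2. $M$ is a finitely generated $R^*$-module.}
We have $M\cap\xi\mathcal O=\xi M$, so $M/\xi M$ embeds in the Artinian local ring $\mathcal O/\xi\mathcal O$. On this ring the elements of $\p$ act nilpotently, and the other elements of $R^*$ act invertibly. Hence $\p$ is the only possible associated prime of $M/\xi M$, and in particular $H^0_\m(M/\xi M)=0$. Let $V$ be the image of $E^*$ in $M/\xi M$. By Step 1 and the long exact sequence of local cohomology, $(M/\xi M)/V$ embeds in $H^1_\m(V)$. This module is finitely generated by \ref{nota}(d), because $\dim R^*/\p\ge2$. Therefore $M/\xi M$ is finitely generated. The ring $R^*$ is $\xi$-adically complete, and $\bigcap_j\xi^jM\subseteq\bigcap_j\xi^j\mathcal O=0$. Step 2 now follows from \cite[Theorem 8.4]{M2}.

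\smallskip\noindent
\emph{Step 3. $M=E^*$.}
By Step 2 there is $j$ with $\xi^jM\subseteq E^*$. Suppose that $M\ne E^*$, and choose $v\in M\setminus E^*$ with $w:=\xi v\in E^*$. Expanding $(\xi+b_iT)^{-1}$ in powers of $T$, we find
\[
\xi^j\,\partial_{i,j}(v)=\sum_{s=0}^j(-b_i)^s\,\xi^{j-s-1}\,\partial_{i,j-s}(w).
\]
The left side lies in $E^*$, and so do the terms with $s<j$. The term with $s=j$ is $(-b_i)^jv$. Hence $b_i^jw\in\xi E^*$ for every $i$, and the class of $w$ is a nonzero element of $E^*/\xi E^*$ that is killed by a power of $\m$. However, $R$ is normal and $\dim R=\dim R^*\ge2$. Thus $R^*$ has depth at least two, and $E^*/\xi E^*$ has positive depth. This contradiction proves (3.4.1).

\smallskip\noindent
\emph{Step 4. Specialization.}
For $j\ge1$ let
\[
U_j=\{h\in h_0+\m^e\mid\varphi^{-1}(hB)\subseteq hE+\m^jE\}.
\]
We show that $U_j$ is open and dense in $h_0+\m^e$.

Let $h\in U_j$. The submodules $\varphi^{-1}(hB+\n^N)$ have intersection $\varphi^{-1}(hB)$. By Chevalley's lemma, $\varphi^{-1}(hB+\n^N)\subseteq hE+\m^jE$ for some $N\ge j$. This inclusion depends only on $h$ modulo $\m^N$, so $U_j$ is open.

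Next let $h_1\in h_0+\m^e$ and $r\ge\max(e,j)$, and form $\xi$ as in Lemma \ref{comp}. Put $E'=h_1E+\m^jE$. By (3.4.1) and Chevalley's lemma over $R^*$, there is $N\ge j$ such that
\[
(\varphi^*)^{-1}(\xi B^*+\n^NB^*)\subseteq\xi E^*+\m^jE^*=E'R^*.
\]
Lemma \ref{special} yields $h=\xi(\gamma)\in h_1+\m^r$ with $\varphi^{-1}(hB)\subseteq E'=hE+\m^jE$. Thus $U_j$ is dense.

Finally, $h\in\bigcap_jU_j$ if and only if $hB\cap E=hE$. We intersect over all $j$ and all the modules $E$, and apply Baire's theorem in the complete metric space $h_0+\m^e$.
\end{proof}

\section{Bertini implications for power series subrings}

\begin{proposition}\label{analytic}
Let $z_1,\dots,z_t\in B$ be algebraically independent over $R$, and let $h\in\m$ be a nonzero element with $hB\cap R[z_1,\dots,z_t]=hR[z_1,\dots,z_t]$. For $0\le s\le t$, the homomorphism
\[
R[[Z_1,\dots,Z_s]]\,[Z_{s+1},\dots,Z_t]\longrightarrow B
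\]
that sends $Z_i$ to $hz_i$ for $i\le s$ and to $z_i$ for $i>s$ is injective.
\end{proposition}

\begin{proof}
Let $G=\sum_{\alpha\in\mathbb N^s}G_\alpha Z^\alpha$ be nonzero, where $G_\alpha\in R[Z_{s+1},\dots,Z_t]$. Let $\mu$ be the largest integer such that $h^\mu$ divides every $h^{|\alpha|}G_\alpha$, and write $h^{|\alpha|}G_\alpha=h^\mu G'_\alpha$. Some $G'_\alpha$ is not divisible by $h$, and for this $\alpha$ we have $|\alpha|\le\mu$. The image of $G$ is congruent modulo $h^{\mu+1}B$ to
\[
h^\mu\sum_{|\alpha|\le\mu}G'_\alpha(z_{s+1},\dots,z_t)\,z^\alpha.
\]
The sum does not lie in $hR[z_1,\dots,z_t]$, so it does not lie in $hB$. Hence the image of $G$ is nonzero.
\end{proof}

Theorem \ref{introB} follows from Remark \ref{chain}, Theorem \ref{bertini} and Proposition \ref{analytic}.

The hypersurfaces of Theorem \ref{bertini} are defined by elements of $R$, so they miss the generic fiber. To reach the generic fiber we apply the theorem a second time, over a larger complete ring.

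\begin{theorem}\label{lower}
Assume that $R$ is normal, that $k$ is infinite, and that some element of $\m$ is movable in $B$. Let $z_1,\dots,z_t\in B$ be algebraically independent over $R$, where $t\ge1$. Then there exist $h,a\in\m$ with $h\ne0$, and a height-one prime $P$ of $B$, such that
\[
hz_1-a\in P\qquad\text{and}\qquad P\cap R[z_2,\dots,z_t]=(0).
\]
\end{theorem}

\begin{proof}
Let $(D,x,y)$ be a test for some element of $\m$. The conclusion is unchanged if we replace $z_1$ by $z_1-1$, so we may assume that the image of $z_1$ in $D$ is nonzero. By Theorem \ref{bertini} there is $h\in\m$, with the same test, that satisfies the hypothesis of Proposition \ref{analytic}. Put $\zeta=hz_1$. By that proposition, $R_1:=R[[\zeta]]\subseteq B$ is a power series ring in one variable over $R$, and $z_2,\dots,z_t$ are algebraically independent over $R_1$.

The ring $(R_1,\m_1)$ is a normal complete local domain with residue field $k$, and $B$ dominates it. The image of $\zeta$ in $D$ is nonzero, and $\rad(\zeta D)\subseteq\rad(hD)$. Thus $(D,x,y)$ is a test for $\zeta$ with respect to $R_1\hookrightarrow B$. By Theorem \ref{bertini} there is $\eta\in\zeta+\m_1^2$ such that
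\[
\eta B\cap R_1[z_2,\dots,z_t]=\eta R_1[z_2,\dots,z_t].
\]
By Weierstrass preparation, $\eta$ is a unit of $R_1$ times $\zeta-a$ for some $a\in\m$. Since $R\to R_1/(\zeta-a)$ is an isomorphism, it follows that
\[
(\zeta-a)B\cap R[z_2,\dots,z_t]=(0).
\]
Hence some minimal prime $P$ of $(\zeta-a)B$ meets the domain $R[z_2,\dots,z_t]$ in $(0)$. It has height one, because $\zeta-a$ is a nonzero nonunit of $B$.
\end{proof}

\section{Chains of contracted prime ideals}

We now show that if there is no movable element, then the generic fiber is large for a more elementary reason.

\begin{notation}\label{cuts}
Let $S$ be a Noetherian local domain with completion $\widehat S$, and let $R$ be any subring of $S$. A \emph{generic quotient} is a ring $B=\widehat S/P$, where $P$ is a prime ideal with $P\cap R=(0)$. We write $S_B$ for the image of $S$ in $B$. The maximal ideal of $S_B$ generates the maximal ideal $\n$ of $B$, and $S$, $S_B$ and $B$ have the same residue field. Minimal primes of $\widehat S$ meet $S$ in $(0)$, so there is a generic quotient with $\dim B=\dim S$ and $S_B=S$.

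A \emph{cut} of a generic quotient $B$ is a height-one prime $P$ of $B$ with $P\cap R=(0)$ and $P\cap S_B\ne(0)$. In this case $B/P$ is a generic quotient. Since complete local domains are catenary, we have
\begin{equation}\tag{5.1.1}
\dim B/P=\dim B-1\qquad\text{and}\qquad g(S_B/R)\ge g(S_{B/P}/R)+1.
\end{equation}
\end{notation}

\begin{proposition}\label{nocut}
Let $B$ be a generic quotient of dimension $b$ that has no cut. Then there is a chain $(0)=Q_0\subset Q_1\subset\dots\subset Q_b=\n$ of primes of $B$ whose contractions to $R$ are distinct.
\end{proposition}

\begin{proof}
If $f$ is a nonzero nonunit of $S_B$, then each minimal prime of $fB$ contains a nonzero element of $R$. Hence so does $\rad(fB)$.

We choose nonzero elements $f_i\in\n\cap S_B$ and $a_i\in R\cap\rad(f_iB)$ in the order $i=b,b-1,\dots,1$. At stage $i$ we require that $f_i$ lie in no minimal prime of any of the ideals
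\[
(a_j,f_{j-1},\dots,f_{i+1})B,\qquad i<j\le b.
\]
These ideals have $j-i<b$ generators, so their minimal primes do not contain $\n\cap S_B$. Thus the choice is possible by prime avoidance. At the end, $(a_j,f_{j-1},\dots,f_1)B$ has height $j$ for every $j$.

Put $Q_b=\n$. For $j=b,\dots,1$, let $Q_{j-1}$ be a minimal prime of $(f_1,\dots,f_{j-1})B$ contained in $Q_j$. Then $a_j\in Q_j$, because $f_j\in Q_j$. On the other hand $a_j\notin Q_{j-1}$, because $\hgt Q_{j-1}\le j-1$.
\end{proof}

We note a consequence that needs no hypothesis on $R$. It may be compared with the classical inequalities \cite[Theorems 15.1 and 15.5]{M2}, in which the last term is the dimension of the closed fiber or the transcendence degree.

\begin{theorem}\label{ineq}
Let $R$ be a subring of a Noetherian domain $S$, and let $Q$ be a prime ideal of $S$. Then
\[
\hgt Q\le\hgt(Q\cap R)+g(S_Q/R).
\]
In particular, if $R\hookrightarrow S$ is TGF, then $\dim S\le\dim R$.
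\end{theorem}

\begin{proof}
We may assume that $S=S_Q$ and that $s:=\hgt(Q\cap R)$ is finite. By Proposition \ref{nocut}, every generic quotient of dimension greater than $s$ has a cut. By (5.1.1) and induction, $g(S_B/R)\ge\dim B-s$ for every generic quotient $B$. Now take $B$ with $\dim B=\dim S$ and $S_B=S$.
\end{proof}

\begin{proposition}\label{dichotomy}
Let $(R,\m,k)$ be a complete local domain dominated by $S$, and let $B$ be a generic quotient that has no cut. Assume that $\dim B\ge3$, or that $\dim B=2$ and the residue field of $S$ is not algebraic over $k$. Then some element of $\m$ is movable in $B$.
\end{proposition}

\begin{proof}
If $\dim B\ge3$, this follows from Proposition \ref{nocut} and Remark \ref{chain}.

In the second case, take the chain of Proposition \ref{nocut}. Choose a nonzero $y\in Q_1\cap R$, an element $x_0\in\m\setminus Q_1$, and an element $u_0\in S_B$ whose residue class is transcendental over $k$. Let $x$ be a sufficiently high power of $x_0$. By Lemma \ref{persist}, the element $f=y-u_0x$ of $S_B$ is nonzero, and $fB$ has a minimal prime $P$ with $x\notin P$. Since $P$ is not a cut, it contains a nonzero element $h\in\m$.

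Put $u=y/x$. The map $B[1/x]\to(B/P)[1/x]$ sends $u$ to the class of $u_0$, so it restricts to a surjection $B[u]\to B/P$. Let $C$ be the completion of $B[u]$ at the preimage of the maximal ideal of $B/P$. Since $B/P$ is complete, the surjection extends to $C$. Let $D$ be the quotient of $C$ by a minimal prime contained in the kernel of $C\to B/P$.

By flatness the local map $B\to D$ is injective, so $h\ne0$ in $D$. The kernel of $D\to B/P$ is a prime that contains $h$ and does not contain $x$. Finally $y=xu$ in $D$, and $u$ has the same residue class as $u_0$. Thus $(D,x,y)$ is a test for $h$.
\end{proof}

\section{Generic fibers of Noetherian local extensions}

\begin{proof}[Proof of Theorem \ref{main}]
By Cohen's structure theorem, $R$ is finite over a complete regular local subring with residue field $k$. A prime of $S$ meets $R$ in $(0)$ if and only if it meets this subring in $(0)$. We may therefore assume that $R$ is regular.

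We begin with the upper bounds. The generic fiber ring is a domain of transcendence degree $t$ over a field, so $g(S/R)\le t$. Since $\m\ne(0)$, we also have $g(S/R)\le n-1$.

Suppose that $\ell$ is finite over $k$, and let $P$ be a prime of $S$ with $P\cap R=(0)$ and $\dim S/P\le1$. Then $S/(P+\m S)$ has finite length over $R$. By \cite[Theorem 8.4]{M2}, the completion of $S/P$ is a finite extension of $R$, and so $\dim R\le1$. Thus in the situation of (2) every prime $P$ of the generic fiber has $\dim S/P\ge2$, and $g(S/R)\le n-2$.

For the lower bounds, put $\varepsilon=2$ if $\ell$ is algebraic over $k$, and $\varepsilon=1$ otherwise. We prove two assertions about a generic quotient $B$ by induction on $b=\dim B$.
\begin{enumerate}
\item[(A)] If no element of $\m$ is movable in $B$, then $g(S_B/R)\ge b-\varepsilon$.
\item[(B)] If $S_B$ contains elements $z_1,\dots,z_s$ that are algebraically independent over $R$, then $g(S_B/R)\ge\min(s,b-\varepsilon)$.
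\end{enumerate}
Both are clear for $b\le\varepsilon$, so let $b>\varepsilon$.

In the situation of (A), Proposition \ref{dichotomy} shows that $B$ has a cut $P$. A test with respect to $B/P$ is also a test with respect to $B$, so no element of $\m$ is movable in $B/P$. Now (A) follows from (5.1.1) and induction.

For (B) we may assume that $s\ge1$. By (A) we may also assume that some element of $\m$ is movable in $B$. Let $P$ be the prime given by Theorem \ref{lower}. It meets $R$ in $(0)$ and contains the nonzero element $hz_1-a$ of $S_B$, so it is a cut. The images of $z_2,\dots,z_s$ in $S_{B/P}$ are algebraically independent over $R$. By (5.1.1) and induction,
\[
g(S_B/R)\ge1+\min(s-1,\,b-1-\varepsilon)=\min(s,b-\varepsilon).
\]

We apply (B) to a generic quotient with $\dim B=n$ and $S_B=S$, and obtain $g(S/R)\ge\min(t,n-\varepsilon)$. This proves (1), (2), and the first case of (3). If $\dim R=1$, then $g(S/R)\ge n-1$ by Theorem \ref{ineq}, which completes (3). Part (4) follows from (1).
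\end{proof}

We can now state the classification asked for in Question \ref{Q}, with $S$ allowed to be any Noetherian local domain.

\begin{corollary}\label{class}
With the notation of Theorem \ref{main}, assume that $\ell$ is not an infinite algebraic extension of $k$. Then $R\hookrightarrow S$ is TGF if and only if one of the following holds:
\begin{enumerate}
\item $S$ is algebraic over $R$;
\item $\dim S=1$;
\item $\dim S=2\le\dim R$, and $\ell$ is finite over $k$.
\end{enumerate}
\end{corollary}

\begin{proof}
These are the cases in which the value given by Theorem \ref{main}(2) or (3) is zero.
\end{proof}

\begin{corollary}\label{max}
With the notation of Theorem \ref{main}, and with $\ell$ arbitrary, let $P$ be a prime of $S$ maximal with respect to $P\cap R=(0)$. Then $S/P$ is algebraic over $R$, or $\dim S/P\le2$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main}(4) to the TGF extension $R\hookrightarrow S/P$.
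\end{proof}

\begin{remark}
Suppose that $S$ is complete and algebraic over $R$. Then $\m S$ is primary for the maximal ideal of $S$. Otherwise some prime $Q\supseteq\m S$ is not maximal. Then $S/Q$ contains a power series ring over $k$ and has infinite transcendence degree over $k$, contrary to the dimension inequality \cite[Theorem 15.5]{M2}. If in addition $\ell$ is finite over $k$, it follows that $S$ is finite over $R$. Thus, over an infinite field, the alternative ``finite or of dimension two'' of \cite[Theorem 7.2]{HRW1} is a special case of Corollary \ref{class}.
\end{remark}

\begin{examples}\label{ex}
Let $R=\Q[[x,y]]$, and let $\overline\Q$ be the algebraic closure of $\Q$.

(1) Let $B=\Q[[x,w]]$, where $y=xw$. Then $R\subseteq\Q[w][[x]]$. By looking at the lowest power of $x$ in a relation, we see that elements of $\Q[[w]]$ that are algebraically independent over $\Q(w)$ remain so over $R$. Hence $t=\infty$, while $g(B/R)=0$ by Theorem \ref{main}(2). So the bound $n\ge3$ in Theorem \ref{main}(4) is sharp, and Theorem \ref{lower} fails without a movable element.

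(2) Let $S=\overline\Q\otimes_\Q B$. This is the strict Henselization of $B$, a two-dimensional regular local ring. It is integral over $B$, so $g(S/R)=0=\min(t,n-2)$.

(3) Let $S=\overline\Q[[x,y]]$ and $\sigma=\sum_p\sqrt p\,x^p$, where $p$ runs over the prime numbers. The series $\sigma$ has infinitely many Galois conjugates, so it is transcendental over $\Q((x))$. By Weierstrass preparation, $(y-\sigma)S\cap R=(0)$. Hence $g(S/R)=1=\min(t,n-1)$. Together with (2), this shows that both values in Theorem \ref{main}(1) occur for the same infinite algebraic extension of residue fields.
\end{examples}

\end{document}
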